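\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ther}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Linear tori in symplectic 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fintushel and Stern's theorem on homologous,
nonisotopic symplectic tori. Our tori are subgroups of a 3--torus, and
they are told apart by the area of a parallelogram.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question.

\begin{quotation}
\noindent Let $T$ be a symplectic torus of square $0$ in a simply
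connected symplectic 4--manifold. How much must one compute to see that
the multiples of $[T]$ have infinitely many symplectic representatives?
\end{quotation}

Given the standard properties of Seiberg--Witten invariants, a
$2\x2$ determinant is enough. The result in question is:

\begin{ther}[Fintushel and Stern {\cite[Theorem 4.2]{FS}}]
Let $X$ be a closed simply connected symplectic 4--manifold with
$b^+(X)>1$, let $T\subset X$ be an embedded symplectic torus of square
$0$, and let $m\ge2$. Then the embedded symplectic tori in the class
$m[T]$ fall into infinitely many smooth isotopy classes.
\end{ther}

The idea of replacing $T$ by the product of a circle and a closed braid
comes from \cite{FSsurf}. Vidussi \cite{V1} distinguished such tori by the
Seiberg--Witten invariants of fiber sums with $E(1)$. Etg\"u and Park
\cite{EP} treated primitive classes $[T]$ and $m\ge3$. They computed the
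two-variable Alexander polynomials of a family of braids by an induction
on Burau matrices, applied the link surgery formula of \cite{KL}, and
counted basic classes. That count does not work for $m=2$. The proof in
\cite{FS} uses the same polynomials and the same formula, and then
analyzes the action of an isotopy on the homology of the fiber sum.

We keep two tools from these proofs, Taubes' nonvanishing theorem and his
gluing theorem, which are recalled in section~\ref{sw}. The proof in
section~\ref{lin} needs no Alexander polynomials, no link surgery formula,
and no information about the action of an isotopy on homology. We take a
linear torus in the 3--torus surrounding $T$. Its exterior is that of $T$
together with two product pieces, so its invariant can be read off. We
then count the lattice points in the convex hull of the basic classes.
Linear tori are not new: they come from torus knot braids, which appear in
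\cite{V2} and, for $m=2$, in \cite{EP}. Convex hulls of basic classes were
used by McMullen and Taubes \cite{MT} to distinguish symplectic forms.

The introduction of \cite{FS} states the theorem with no hypothesis on
$b^+$. In that generality it has an exception. Call $T$
\emph{anticanonical} if its class becomes minus the canonical class after
successively blowing down some (possibly no) symplectic $(-1)$--spheres
disjoint from $T$. An elliptic fiber of $E(1)$ is an example. In
sections~\ref{one} and~\ref{exc}, which are not needed when $b^+>1$, we
prove every remaining case in which the statement is true.

\begin{ther}
If $b^+(X)=1$, the conclusion above holds unless $m=2$ and $T$ is
anticanonical. In that case it is false.
\end{ther}

\section{Seiberg--Witten invariants}\label{sw}

Let $M$ be a compact connected oriented 4--manifold whose boundary is a
union of 3--tori, and let $\varpi\in H^2(M;\R)$ be nonzero on each of
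them. If $M$ is closed, we always assume $b^+(M)>1$. Taubes \cite{T3}
defines an invariant of the pair $(M,\varpi)$,
$$\sw_M=\sum_b n_b\,t_b,\qquad b\in H_2(M)\cong H^2(M,\bd M),\quad
n_b\in\Z,\quad t_bt_{b'}=t_{b+b'}.$$
This series has finitely many terms below each value of $\varpi(b)$. We
disregard its overall sign, and we call $b$ a \emph{basic class} if
$n_b\ne0$. For closed $M$ it is the usual invariant, a Laurent polynomial
independent of $\varpi$. If $M$ is closed and symplectic, with canonical
class $K_M$, then $\pm K_M$ are basic classes \cite{T1}.

Write $\br b=t_b^{-1}-t_b$. Let $E_n$ be the exterior of a smooth fiber
$F$ in the elliptic surface $E(n)$. It is simply connected.

\begin{ther}[Taubes \cite{T3}]
Suppose that $b^+(M)\ge1$, and that a 3--torus on which $\varpi$ is
nonzero splits $M$ into $M_1$ and $M_2$. Then
$$\sw_M=\sw_{M_1}\cdot\sw_{M_2},$$
where both factors are pushed forward to $H_2(M)$. Furthermore
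$\sw_{E_n}=\br F^{n-1}$ and
$\sw_{T^2\x D^2}=\br c^{-1}=t_c+t_c^3+\cdots$, where $c$ is the class of
the core, oriented so that $\varpi(c)>0$.
\end{ther}

If $M'$ is obtained by attaching $E_n$ to a boundary component of $M$,
then $H_3(M',M)\cong H^1(E_n)=0$. So $H_2(M)$ injects into $H_2(M')$, and
$\varpi$ extends over $M'$. (This shows that the hypothesis $b^+\ge1$ is
unnecessary when $\bd M\ne\emptyset$. Attach $E_2$, which has $b^+=2$, so
that $\varpi(F)>0$. Then apply the theorem and cancel the invertible
factor $\br F$.)

\begin{lem}\label{cap}
Suppose that $H_2(Y)\to H_2(M)$ is injective for some component $Y$ of
$\bd M$. Form $\widehat M$ by attaching a copy of $E_1$ to each boundary
component. Then $b^+(\widehat M)\ge3$ and $\sw_M=\sw_{\widehat M}$. In
particular $\sw_M$ is a Laurent polynomial independent of $\varpi$.
\end{lem}

\begin{proof}
We have $H_2(Y)\subset H_2(M)\subset H_2(\widehat M)$. The first group is
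isotropic of rank $3$, so $b^+(\widehat M)\ge3$. Now use $\sw_{E_1}=1$.
\end{proof}

For example, let $P$ be a pair of pants and $F$ a torus. Capping off
$F\x P$ fiberwise gives $E(3)=E_3\cup(F\x D^2)$, so
\begin{equation}\label{pants}
\sw_{F\x P}=\br F.
\end{equation}

The \emph{Newton polytope} of a Laurent polynomial is the convex hull of
its exponents. We shall use the elementary fact, due to Ostrowski, that
the Newton polytope of a product of nonzero Laurent polynomials is the
Minkowski sum of those of the factors.

\section{Linear tori}\label{lin}

From now on $(X,\omega)$ is a closed simply connected symplectic
4--manifold. On pieces of $X$ we take $\varpi=[\omega]$.

Let $\Sigma\subset X$ be a symplectic torus of square $0$, with exterior
$W_\Sigma$. Since $H_3(X)=0$, the exact sequence of $(X,W_\Sigma)$ reads
\begin{equation}\label{rim}
0\to H_1(\Sigma)\to H_2(W_\Sigma)\to H_2(X),
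\end{equation}
where a curve $\gamma$ goes to its rim torus $\gamma\x\bd D^2$. Hence
$H_2(W_\Sigma)$ is free abelian, and $H_2(\bd W_\Sigma)$ injects into it
because $[\Sigma]\ne0$. By Lemma~\ref{cap}, the number
$$\nu(\Sigma)=\#\{\text{points of $H_2(W_\Sigma)$ in the Newton polytope
of $\sw_{W_\Sigma}$}\}$$
is finite and depends only on the oriented diffeomorphism type of
$W_\Sigma$. So it suffices to show that $\nu$ is unbounded on the
symplectic tori in the class $m[T]$.

Write $W=W_T$, and identify a tubular neighborhood $N$ of $T$ with
$S^1\x S^1\x D^2$. As in \cite{FSsurf}, a connected closed $m$--strand
braid $B\subset S^1\x D^2$ gives a torus $T_B=S^1\x B$ in the class
$m[T]$. After shrinking in the $D^2$ direction, its inclusion is
$C^1$--close to a covering of $T$, so $T_B$ is symplectic. Moreover,
\begin{equation}\label{inj}
H_2(W)\to H_2(W_{T_B})\quad\text{is injective.}
\end{equation}
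Indeed, by \eqref{rim} the kernel consists of rim classes, and on these
the map is the transfer $H_1(T)\to H_1(T_B)$, which is injective.

For $k$ prime to $m$ and small $\varepsilon>0$, consider the braided torus
$$T_k=\{(x,\,y^m,\,\varepsilon y^k)\mid x,y\in S^1\}\subset N.$$
It is parallel to the subgroup $F_k=\{(x,y^m,y^k)\}$ of $\bd N=T^3$. We
have $[F_k]=m\lambda+k\mu$, where
$$\lambda=[S^1\x S^1\x\{1\}],\qquad \mu=[S^1\x\{1\}\x\bd D^2].$$

Let $N'\subset N$ be the tube of radius $\varepsilon/2$. Since
$T^3\cong F_k\x S^1$, the shell between $\bd N'$ and $\bd N$ is the
product of $F_k$ and an annulus, in which $T_k$ is $F_k\x\{\text{point}\}$.
Thus
$$W_{T_k}=W\cup(F_k\x P)\cup N'.$$
Let $c\in H_2(W_{T_k})$ be the class of the core of $N'$. Pushing $F_k$
across $F_k\x P$ into $N'$ shows that $mc=[F_k]=m\lambda+k\mu$. The gluing
theorem and \eqref{pants} now give
\begin{equation}\label{cable}
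\sw_{W_{T_k}}=\sw_W\cdot\frac{\br{mc}}{\br c}
=\sw_W\cdot\bigl(t_c^{1-m}+t_c^{3-m}+\dots+t_c^{m-1}\bigr).
\end{equation}

\begin{thm}\label{main}
If $b^+(X)>1$ and $m\ge2$, then $\nu$ is unbounded on the symplectic tori
in the class $m[T]$. In particular, infinitely many of them are pairwise
nonisotopic.
\end{thm}

\begin{proof}
Since $X=W\cup N$, the image of $\sw_W$ in $\Z H_2(X)$ is
$\br T\cdot\sw_X$. This is nonzero because $X$ is symplectic, and its
coefficients sum to zero along each coset of $\Z[T]$. So some coset carries
at least two terms. Hence $W$ has two basic classes whose difference $a$
maps to $r[T]$ for some integer $r\ne0$.

By \eqref{rim}, $a-r\lambda$ is the rim class of some $\gamma\in H_1(T)$.
Choose the coordinates $T=S^1\x S^1$ so that $\gamma$ is a multiple of the
first circle. Then
$$a=r\lambda+s\mu,\qquad s\in\Z.$$
Define the tori $T_k$ in these coordinates. By \eqref{inj}, we may regard
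$H_2(W)$ as a subgroup of $H_2(W_{T_k})$, and $\lambda,\mu$ are independent
there.

The Newton polytope of the first factor in \eqref{cable} contains a lattice
translate of the segment $[0,a]$. That of the second contains a lattice
translate of $[0,mc]$, because $2(m-1)\ge m$. So the Newton polytope of the
product contains a lattice translate of the parallelogram spanned by
$r\lambda+s\mu$ and $m\lambda+k\mu$. A parallelogram with vertices in
$\Z^2$ contains at least as many points of $\Z^2$ as its area. Therefore
$$\nu(T_k)\ge|rk-sm|,$$
which tends to infinity with $k$.
\end{proof}

This proves the theorem of Fintushel and Stern. Passing to the convex hull
is essential: for the fiber of $E(n)$ and every $k$, the polynomial
\eqref{cable} has exactly $nm$ terms.

\section{Manifolds with $b^+=1$}\label{one}

For any value of $b^+(X)$, we may take $\widehat W$ to be the fiber sum
$X\#_{T=F}E(1)$, which is symplectic \cite{G}. So $\sw_W\ne0$ by
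Lemma~\ref{cap}. However, $\sw_W$ may now be a single monomial. For $m\ge3$
we get around this by stabilizing a torus braid. The estimate below is
modeled on Vidussi's use of the Torres formula \cite[section 3]{V2}.

\begin{thm}\label{three}
If $m\ge3$, then $\nu$ is unbounded on the symplectic tori in the class
$m[T]$, whatever the value of $b^+(X)$.
\end{thm}

\begin{proof}
Let $p=m-1\ge2$, let $q>0$ be prime to $p$, and let $B$ be the closure of
the $m$--strand braid $(\sigma_1\cdots\sigma_{p-1})^q\sigma_p$. In $S^3$ it
is the $(p,q)$ torus knot. Let $C$ be the exterior of $T_B$ in $N$, so that
$\sw_{W_{T_B}}=\sw_W\cdot\sw_C$.

Since $C$ is the product of a circle and a two-component link exterior,
$H_2(C)\cong\Z^3$. The composite $H_2(\bd N)\to H_2(C)\to H_2(W_{T_B})$ is
injective by \eqref{inj}, so both maps are injective. Thus $\sw_C$ is a
Laurent polynomial independent of $\varpi$. As $\sw_W\ne0$, the number
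$\nu(T_B)$ is at least the number of terms of $\sw_C$.

Let $V$ be the product of $S^1$ and the exterior of $B$ in $S^3$. Then
$H_2(V)$ is generated by $\tau=[S^1\x\text{meridian}]$, and we take
$\varpi(\tau)=1$. We decompose $V$ in two ways. First, it is the union of
$C$ and a copy of $T^2\x D^2$ whose core, $S^1$ times the braid axis, has
class $m\tau$. Second, the torus knot lies on a Heegaard torus. So, as in
section~\ref{lin}, $V$ is the union of $T^2\x P$, with fiber class
$pq\tau$, and two copies of $T^2\x D^2$, with core classes $p\tau$ and
$q\tau$. Comparing the two expressions for $\sw_V$, we find that $\sw_C$
pushes forward to
$$\frac{\br{m\tau}\br{pq\tau}}{\br{p\tau}\br{q\tau}}.$$
With $z=t_\tau^2$, this is a monomial times
$$\frac{(1-z^{p+1})(1-z^{pq})}{(1-z^p)(1-z^q)}\equiv
(1-z^{p+1})(1+z^p+z^{2p}+\cdots)\pmod{z^q}.$$
The coefficient of $z^{ip}$ is $1$ whenever $0\le ip<q$. Hence
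$\nu(T_B)\ge q/p$.
\end{proof}

For $m=2$ we return to linear tori, and find the class $a$ in another way.
We use two facts. A symplectic sum of simply connected manifolds along tori
is minimal if neither complement contains a symplectic $(-1)$--sphere
\cite{U}. A minimal symplectic 4--manifold with $b^+>1$ has $K^2\ge0$
\cite{T2}.

\begin{thm}\label{two}
If $b^+(X)=1$ and $T$ is not anticanonical, then $\nu$ is unbounded on the
symplectic tori in the class $2[T]$.
\end{thm}

\begin{proof}
Blow down symplectic $(-1)$--spheres disjoint from $T$ until none remain.
Call the result $X_0$, let $W_0$ be the exterior of $T$ in it, and put
$Z=X_0\#_{T=F}E(1)$. Every symplectic $(-1)$--sphere in $E(1)$ meets $F$,
by adjunction. So $Z$ is minimal and $K_{X_0}^2=K_Z^2\ge0$. Also
$K_{X_0}\cdot T=0$. Since $b^+=1$, the intersection form on $T^\perp$ is
negative semidefinite, with null space spanned by $[T]$. Thus $K_{X_0}+[T]$
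is a rational multiple of $[T]$, and it is nonzero by hypothesis.

Trivialize the canonical bundle on the neck of $Z$ by $du\wedge dw/w$,
where $u$ and $w$ are complex coordinates along and normal to $T$. This
writes $K_Z$ as the sum of a class in $H_2(W_0)$ lifting $K_{X_0}+[T]$ and
a class in $H_2(E_1)$ lifting $K_{E(1)}+[F]=0$. The latter is a rim class.
So $K_Z$ lies in $H_2(W_0)\subset H_2(W)$ and lifts $K_{X_0}+[T]$.

Now $\widehat W$ is a blowup of $Z$, with exceptional classes $e_i$, and by
the blowup formula \cite{FSblow} the classes $\pm K_Z+\sum e_i$ are basic.
Their difference $a=2K_Z$ maps to a nonzero rational multiple of $[T]$. In
suitable coordinates, therefore, $a=r\lambda+s\mu$ with $r,s\in\Q$ and
$r\ne0$. The parallelogram in the proof of Theorem~\ref{main} has its
vertices in the lattice $H_2(W)\cap(\Q\lambda+\Q\mu)$, which contains
$\Z\lambda+\Z\mu$. So again $\nu(T_k)\ge|rk-2s|$.
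\end{proof}

\section{Anticanonical tori}\label{exc}

It remains to see that the excluded case is a real exception. We deduce
this from an isotopy theorem for plane curves. A \emph{nodal} symplectic
surface is the image of a symplectic immersion of a closed connected
surface whose only singularities are positive transverse double points.

\begin{ther}[Shevchishin \cite{S}]
Two nodal symplectic surfaces in $\CP$ of the same degree and the same
genus $g\le4$ are isotopic through such surfaces.
\end{ther}

\begin{prop}\label{finite}
If $T$ is anticanonical, then the embedded symplectic tori in the class
$2[T]$ fall into finitely many smooth isotopy classes.
\end{prop}

\begin{proof}
A symplectic 4--manifold with $K\cdot[\omega]<0$ is a blowup of a rational
or ruled surface \cite{L}. The blowdown of $X$ in which $[T]=-K$ is simply
connected and has $K^2=0$, so it is a ninefold blowup of $\CP$. Thus $X$ is
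the symplectic blowup of $\CP$ along disjoint balls with centers
$x_1,\dots,x_n$, where $n\ge9$ and $[T]=3h-e_1-\dots-e_9$.

Let $\Sigma$ be a symplectic torus in the class $2[T]$. Choose a tame
almost complex structure which makes $\Sigma$ holomorphic and is generic
away from $\Sigma$. No nonconstant holomorphic sphere lies in $\Sigma$.
Hence the $e_i$ are represented by disjoint embedded holomorphic spheres,
which an ambient symplectic isotopy carries to the given exceptional
spheres \cite{M}. By positivity of intersections, we may therefore isotope
$\Sigma$ symplectically so that it meets each of the first nine exceptional
spheres in two positive transverse points and misses the others. We may
also make it agree with normal fibers near these points (cf.\
\cite[Lemma 2.3]{G}).

Blow down, and fill in with flat disks in the balls. The result is a nodal
symplectic sextic $S\subset\CP$ of genus $1$, which is a pair of complex
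lines near each of its nodes $x_1,\dots,x_9$. A radial rescaling identifies
$X$ smoothly with the complex blowup at the $x_i$, and $\Sigma$ is then
isotopic to the proper transform of $S$.

By Shevchishin's theorem each such $S$ is joined to a fixed one by a path
of nodal surfaces, and this path permutes $x_1,\dots,x_9$. It suffices to
show that two sextics giving the same permutation have isotopic proper
transforms. They are joined by a path $S_t$ along which each node returns
to its starting point. We modify this path, keeping its ends fixed, and no
longer require it to be symplectic.

The space of nine distinct ordered points in $\CP$ is simply connected. So
after composing with a loop of diffeomorphisms, we may assume that the
nodes stay fixed. The space of ordered pairs of positively transverse
oriented planes in $\R^4$ is homotopy equivalent to
$SO(4)/T^2=S^2\x S^2$, and so is simply connected as well. The pairs of
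complex lines form a connected subset of it. After another loop of
diffeomorphisms and a straightening of the branches, every $S_t$ is
therefore a pair of complex lines near each node. Finally, by general
position the $S_t$ miss $x_{10},\dots,x_n$. Their proper transforms give
the required isotopy.
\end{proof}

The class $2[F]$ in $E(1)$ is also included in Theorem~1 of the arXiv
version of \cite{EP}, contrary to Proposition~\ref{finite}. The argument
given there for this case compares fiber sums with $E(r)$ for $r>1$. Those
sums depend on a framing of the torus, which an isotopy need not preserve.

\end{document}
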